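\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[pro]{Definition}
\newtheorem{notation}[pro]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[pro]{Remark}
\newtheorem{ex}[pro]{Example}
\newtheorem{reminder}[pro]{Reminder}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\como}{\mathfrak{Q}}
\newcommand{\mq}{\mathfrak{MQ}}
\newcommand{\ma}{\mathrm{Marg}}
\newcommand{\law}{\operatorname{Law}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\op}{\mathopen}
\newcommand{\clo}{\mathclose}
\newcommand{\leqs}{\preceq_{\mathrm{sto}}}
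\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short construction of the Markov-quantile process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\mu_t)_{t\in\R}$ be an arbitrary family of probability measures on $\R$. Boubel and Juillet proved that exactly one Markov process is a limit of quantile processes made Markov at finitely many times. They characterized it by a minimality property, and showed that it can be given increasing trajectories when $(\mu_t)_t$ increases for the stochastic order.

We give a short, self-contained proof of these results. The approximating processes are described by products of orthogonal projections of $L^2(0,1)$. A Pythagorean inequality makes these products converge strongly. If the times are chosen so as to minimize norms, the Markov property of the limit comes down to the fact that an orthogonal projection fixes every vector whose norm it preserves.
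\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of two theorems of Boubel and Juillet \cite{BJ}, which keep here their labels \ref{them:a} and \ref{them:b}. The first one asserts the existence and uniqueness of the \emph{Markov-quantile} process; the second one obtains it as a limit in finite-dimensional distributions. We work in the opposite order: the limit is built first and characterized afterwards.

The theorems are stated in \S\ref{ss:results}. In \S\ref{ss:relations} we say what our proof owes to earlier work and what it dispenses with, and \S\ref{ss:insight} shows its principle on an example.

\subsection{The results}\label{ss:results}

A family $\mu=(\mu_t)_{t\in\R}$ of probability measures on $\R$ is fixed throughout. Nothing is assumed on its dependence on $t$, not even measurability.

\begin{notation}
We write $\ma(\mu)$ for the set of probability measures on $\R^\R$, with its product $\sigma$-algebra, under which each coordinate $X_t$ has law $\mu_t$. For such a measure $P$ and $s<t$, the law $P^{s,t}$ of $(X_s,X_t)$ belongs to the set $\ma(\mu_s,\mu_t)$ of \emph{couplings} of $\mu_s$ and $\mu_t$. Weak convergence in $\ma(\mu)$ means weak convergence of all finite-dimensional marginals.
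\end{notation}

\begin{reminder}
{\bf(a)} The \emph{kernel} of a coupling $\pi\in\ma(\mu_s,\mu_t)$ is the $\mu_s$-almost everywhere defined $k$ such that $\pi(\dd x,\dd y)=\mu_s(\dd x)k(x,\dd y)$. If $\pi'\in\ma(\mu_t,\mu_u)$ has kernel $k'$, the \emph{product} $\pi.\pi'\in\ma(\mu_s,\mu_u)$ has kernel $\int k(x,\dd y)k'(y,\cdot)$.

{\bf(b)} A measure $P\in\ma(\mu)$ is \emph{Markov} if $\law(X_t\,|\,(X_u)_{u\leq s})=\law(X_t\,|\,X_s)$ for all $s<t$. It is then determined by its couplings, and $P^{s,u}=P^{s,t}.P^{t,u}$ for $s<t<u$.

{\bf(c)} We write $\nu\leqs\nu'$ (\emph{stochastic order}) if $\nu(\op]-\infty,y])\geq\nu'(\op]-\infty,y])$ for all $y$. A coupling in $\ma(\mu_s,\mu_t)$ has \emph{increasing kernel} if $x\mapsto k(x,\cdot)$ is increasing for $\leqs$ on a set of full $\mu_s$-measure. A measure $P$ has increasing kernels if this holds for all the $P^{s,t}$.

{\bf(d)} On $\op]0,1\clo[$ with Lebesgue measure $\la$, the \emph{quantile function} $G_t(\alpha)=\inf\{x:\mu_t(\op]-\infty,x])\geq\alpha\}$ is increasing and has law $\mu_t$. The law of $(G_t)_{t\in\R}$ is the \emph{quantile measure} $\como\in\ma(\mu)$.
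\end{reminder}

\begin{defi}[\cite{BJ}]
Let $R\subset\R$ be finite. The measure $\como_{[R]}\in\ma(\mu)$, called \emph{$\como$ made Markov at the times of $R$}, is obtained by gluing the restrictions of $\como$ to the closures of the components of $\R\setminus R$, in such a way that for each $r\in R$ the families $(X_u)_{u\leq r}$ and $(X_u)_{u\geq r}$ are independent given $X_r$. In particular, if $r_1<\cdots<r_m$ are the points of $R\cap\op]s,t\clo[$, then:
\[
\como_{[R]}^{s,t}=\como^{s,r_1}.\como^{r_1,r_2}.\cdots.\como^{r_m,t}.
\]
\end{defi}

\begin{main}[Boubel--Juillet]\label{them:a}
{\bf(a)} Exactly one measure $\mq\in\ma(\mu)$ has the following three properties:
\begin{itemize}
\item[\bf(i)] it is Markov;
\item[\bf(ii)] it has increasing kernels;
\item[\bf(iii)] for every $P\in\ma(\mu)$ satisfying {\rm(i)} and {\rm(ii)}, all $s<t$ and all $x$ with $\mu_s(\op]-\infty,x])>0$:
\[
\law_{\mq}(X_t\,|\,X_s\leq x)\leqs\law_P(X_t\,|\,X_s\leq x).
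\]
\end{itemize}
It is also the only element of $\ma(\mu)$ satisfying {\rm(i)} and:
\begin{itemize}
\item[\bf(iv)] for all $s<t$ there are finite sets $R_n\subset[s,t]$, which may depend on $s$ and $t$, such that $\como_{[R_n]}^{s,t}$ tends weakly to $\mq^{s,t}$.
\end{itemize}

{\bf(b)} If $\mu_s\leqs\mu_t$ whenever $s\leq t$, then $\mq$ is the law of a process all of whose trajectories are increasing.
\end{main}

\begin{main}[Boubel--Juillet]\label{them:b}
For some increasing sequence $(R_n)_n$ of finite subsets of\/ $\R$, $\como_{[R_n]}$ tends weakly to $\mq$. More precisely, there is a countable set $D\subset\R$ such that this holds as soon as $\bigcup_nR_n\supset D$.
\end{main}

\begin{rem}
Every weak limit of a sequence $(\como_{[R_n]})_n$ satisfies (iv), so $\mq$ is the only Markov one. Theorem \ref{them:a}(b) yields the counterpart, for the stochastic order, of Kellerer's theorem \cite{Ke}. We do not return here to the other topics of \cite{BJ}, namely Kellerer's theorem itself, the times that every admissible sequence $(R_n)_n$ must contain, and the application to the continuity equation (see also \cite{BJ2}).
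\end{rem}

\subsection{Relations to the original proof and to other works}\label{ss:relations}

The only earlier proof we know is that of \cite{BJ}; section numbers below refer to its arXiv version. It builds the couplings $\mq^{s,t}$ as suprema for the lower orthant order (\S3.1, \S4.1), and checks that they compose by means of contraction estimates for a suitable distance (\S3.3). Theorem \ref{them:b} then takes a second, longer argument. The Markov catenation is shown to be continuous on couplings with increasing kernel (\S3.5), and an auxiliary Markov process is built on the space of quantile levels. Its image under the maps $G_t$ must then be shown to remain Markov, which calls for a study of the atoms and of the ``essential atomic times'' (\S4.3).

None of these steps occurs below. Two short statements take their place:
\begin{itemize}
\item[--] a Pythagorean inequality, Proposition \ref{pro:pyth}, which gives the convergence of all finite-dimensional marginals at once;
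\item[--] a choice of times, Proposition \ref{pro:times}, which gives the Markov property at every real time, whether or not this time belongs to $\bigcup_nR_n$.
\end{itemize}

We do keep several ideas of \cite{BJ}. Our projections $E_t$ are its kernels $\ell_t$. The idea of letting them act on decreasing functions, and the monotonicity \eqref{eq:mono}, come from its \S4.1. Minimality is proved there too by comparing products factor by factor, and the regularization of trajectories in \S\ref{ss:paths} is a variant of the classical one in its \S3.4. Proposition \ref{pro:times} has two relatives in its \S4.3: a choice of times based on countably many open intervals, and a remark that sketches why ``right-essential'' times are countably many.

The description of couplings by operators on $L^2$ is classical, see Brown \cite{Br}. For copulas, Siburg and Strothmann \cite{SS} give versions of Lemmas \ref{lem:order}(b) and \ref{lem:dictionary}(a), and show that weak convergence of stochastically increasing copulas implies convergence of their kernels. The monotonicity of norms in Proposition \ref{pro:pyth} is akin to that of Chatterjee's coefficient on these copulas, see \cite[Lemma 2]{AR}. We use no result from any of these papers. Beyond elementary measure theory and Hilbert space theory, we need only Prokhorov's theorem and Kolmogorov's extension theorem.

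\subsection{A first look at the proof}\label{ss:insight}

Making $\como$ Markov at time $r$ amounts to applying the conditional expectation $E_r$ given $G_r$. Accordingly, $\como_{[R]}$ is governed between times $s$ and $t$ by the ordered product of the $E_r$ for $r\in R\cap[s,t\clo[$. Along any increasing sequence $(R_n)_n$ these products will tend to an operator $T_{s,t}$. The limit process is Markov as soon as $T_{s,t}$ takes its values among functions of $G_s$, that is:
\begin{equation}\label{eq:key}
E_sT_{s,t}=T_{s,t}\quad\text{for all }s<t.
\end{equation}
This is obvious if $s\in\bigcup_nR_n$. The issue is to obtain it for all $s$ with countably many times.

\begin{ex}
Take any $A\subset\R$, and set $\mu_t=\delta_0$ for $t\in A$ and $\mu_t=\la$ otherwise. Then $E_t$ is the projection on constants in the first case and the identity in the second. Condition \eqref{eq:key} says that $A\cap\bigcup_nR_n$ meets every interval $[s,t\clo[$ with $s\in A$. That this can be achieved is the classical separability of the subsets of the Sorgenfrey line: for each rational $q$, select points of $A\cap\op]-\infty,q\clo[$ as far to the right as possible. In the general case we do the same, with finite sets in place of points.
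\end{ex}

\subsection{Organization of the paper and notation}

The products of projections are studied in \S\ref{sec:products}. In \S\ref{sec:construction} we deduce from this a Markov limit of measures $\como_{[R_n]}$. In \S\ref{sec:characterization} we characterize it and conclude.

``Increasing'' and ``decreasing'' are meant in the wide sense, and ``countable'' includes finite. We denote by $H$ the real Hilbert space $L^2(\op]0,1\clo[,\la)$, and we set $e_a=\one_{\op]0,a\clo[}\in H$ for $0<a<1$.

\section{Ordered products of conditional expectations}\label{sec:products}

\subsection{A cone and an order}

\begin{notation}
Let $E_t:H\to H$ be the conditional expectation given $G_t$, i.e.\ the orthogonal projection on $\{\psi\circ G_t:\psi\in L^2(\mu_t)\}$. For a finite set $R=\{r_1<\cdots<r_m\}$ and $s<t$ we put:
\[
E_R=E_{r_1}\cdots E_{r_m},\qquad E_\varnothing=\id,\qquad T^R_{s,t}=E_{R\cap[s,t[}.
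\]
Thus $T^R_{s,u}=T^R_{s,t}T^R_{t,u}$ for $s<t<u$.
\end{notation}

\begin{defi}
{\bf(a)} A linear contraction $K$ of $H$ is \emph{doubly stochastic} if it preserves non-negativity, the constant $1$ and integrals. The $E_t$ are so, and the property passes to products and to strong limits.

{\bf(b)} Let $\C\subset H$ be the set of classes of non-negative decreasing functions. It is the closed convex cone generated by the $e_a$. For bounded operators $K$ and $L$ we write:
\[
K\preceq L\quad\text{if}\quad\langle f,Kg\rangle\leq\langle f,Lg\rangle\ \text{ for all }f,g\in\C.
\]
\end{defi}

\begin{lem}\label{lem:order}
{\bf(a)} For all $t$ and $a$, $E_te_a=\psi\circ G_t$ with $\psi:\R\to[0,1]$ decreasing. Consequently $E_t\C\subset\C$.

{\bf(b)} If $K$ is doubly stochastic, then $K\preceq\id$.

{\bf(c)} Suppose that, for $1\leq i\leq m$, the operators $K_i$ and $L_i$ preserve $\C$, that $L_i$ is self-adjoint and that $K_i\preceq L_i$. Then $K_1\cdots K_m\preceq L_1\cdots L_m$.
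\end{lem}

\begin{proof}
{\bf(a)} With $x=G_t(a)$ we have $\one_{\{G_t<x\}}\leq e_a\leq\one_{\{G_t\leq x\}}$, and $E_t$ fixes both bounds. So $\psi=\one_{\op]-\infty,x\clo[}+c\one_{\{x\}}$ is suitable for some $c\in[0,1]$.

{\bf(b)} The number $\langle e_a,Ke_b\rangle$ is at most $\langle e_a,K1\rangle=a$ and at most $\langle1,Ke_b\rangle=b$. Hence it is at most $\min(a,b)=\langle e_a,e_b\rangle$, and the $e_a$ generate $\C$.

{\bf(c)} For $f,g\in\C$, every term of the following telescopic sum is non-negative:
\[
\langle f,(L_1\cdots L_m-K_1\cdots K_m)g\rangle=\sum_{i=1}^m\langle L_{i-1}\cdots L_1f,\,(L_i-K_i)K_{i+1}\cdots K_mg\rangle.\qedhere
\]
\end{proof}

\subsection{Strong convergence}

\begin{pro}\label{pro:pyth}
For finite sets $R\subset S$ and $f\in\C$:
\begin{equation}\label{eq:pyth}
\|E_Rf-E_Sf\|^2\leq\|E_Rf\|^2-\|E_Sf\|^2.
\end{equation}
Consequently, for every increasing sequence $(R_n)_n$ of finite sets and all $s<t$, $T^{R_n}_{s,t}$ converges strongly to a doubly stochastic operator $T_{s,t}$. Moreover $T_{s,u}=T_{s,t}T_{t,u}$ for $s<t<u$.
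\end{pro}

\begin{proof}
One passes from $E_S$ to $E_R$ by replacing some factors with $\id$, so Lemma \ref{lem:order} gives:
\begin{equation}\label{eq:mono}
E_S\preceq E_R.
\end{equation}
Test this on the pair $(E_Sf,f)$ of elements of $\C$. We get $\|E_Sf\|^2\leq\langle E_Sf,E_Rf\rangle$, which is \eqref{eq:pyth} once the square is expanded.

For $f\in\C$ the sequence $\|T^{R_n}_{s,t}f\|$ therefore decreases, hence converges, and by \eqref{eq:pyth} again $(T^{R_n}_{s,t}f)_n$ is a Cauchy sequence. The operators are contractions and $\C$ spans a dense subspace, so there is convergence for all $f\in H$. The last claim holds because strong convergence of uniformly bounded operators passes to products.
\end{proof}

\subsection{Choice of the times}

\begin{pro}\label{pro:times}
There is a countable set $D\subset\R$ such that, for every increasing sequence $(R_n)_n$ of finite sets with $\bigcup_nR_n\supset D$, the limits $T_{s,t}$ satisfy \eqref{eq:key}.
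\end{pro}

\begin{proof}
For rational numbers $a\in\op]0,1\clo[$, $q$ and $c$, consider:
\[
\mathcal R(a,q,c)=\{R\subset\op]-\infty,q\clo[\ :\ R\text{ is finite, non-empty, and }\|E_Re_a\|<c\}.
\]
In each of these collections, \emph{select} countably many members so that for every member $R$ some selected member $R'$ satisfies $\min R'\geq\min R$. For a non-empty collection, it suffices to select a member maximizing $\min R$ if there is one, and a maximizing sequence otherwise. The union $D$ of all selected sets, over all $(a,q,c)$, is countable.

Let $(R_n)_n$ be as in the statement. Fix real numbers $s<t$, and rational numbers $q\in\op]s,t\clo[$, $a\in\op]0,1\clo[$ and $c>\|E_sT_{s,q}e_a\|$. For $n$ large we have $\|E_sT^{R_n}_{s,q}e_a\|<c$. Since $E_s^2=E_s$, this says that the set $\{s\}\cup(R_n\cap[s,q\clo[)$, whose minimum is $s$, belongs to $\mathcal R(a,q,c)$. Hence there is a selected set $R'\subset D\cap[s,q\clo[$ with $\|E_{R'}e_a\|<c$. For $n$ large $R'\subset R_n\cap[s,q\clo[$, so that by \eqref{eq:pyth}:
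\[
\|T_{s,q}e_a\|\leq\|E_{R'}e_a\|<c.
\]
Letting $c$ decrease, we obtain $\|T_{s,q}e_a\|\leq\|E_sT_{s,q}e_a\|$. As $E_s$ is an orthogonal projection, it fixes $T_{s,q}e_a$. The $e_a$ with $a$ rational span a dense subspace, so $E_sT_{s,q}=T_{s,q}$. Multiplying on the right by $T_{q,t}$ gives \eqref{eq:key}.
\end{proof}

\section{Construction of a Markov limit}\label{sec:construction}

In this section $t_1<\cdots<t_k$ are real numbers, $\varphi_1,\ldots,\varphi_k$ are bounded Borel functions on $\R$, and $f_i=\varphi_i\circ G_{t_i}$. In an expression such as $f_1Tf_2T'f_3$, each operator acts on everything to its right.

\begin{lem}\label{lem:fdd}
For every finite set $R$:
\begin{equation}\label{eq:fdd}
\E_{\como_{[R]}}\Bigl[\prod_{i=1}^k\varphi_i(X_{t_i})\Bigr]=\int f_1\,T^R_{t_1,t_2}f_2\cdots T^R_{t_{k-1},t_k}f_k\,\dd\la.
\end{equation}
\end{lem}

\begin{proof}
We use induction on the cardinality of $R$. For $R=\varnothing$ both sides are $\int f_1\cdots f_k\,\dd\la$. Otherwise, let $r=\max R$ and $R'=R\setminus\{r\}$. Inserting an additional time, with the function $\varphi=1$, changes neither side. So we may assume that $r=t_j$ with $j<k$.

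Write $E_r(f_{j+1}\cdots f_k)=\psi\circ G_r$ with $\psi$ bounded. The measure $\como_{[R]}$ agrees with $\como$ on $[r,+\infty\clo[$ and makes past and future independent given $X_r$. Under it, $\psi(X_r)$ is thus the conditional expectation of $\prod_{i>j}\varphi_i(X_{t_i})$ given $(X_u)_{u\leq r}$. On the right side of \eqref{eq:fdd}, $T^R_{t_j,t_{j+1}}=E_r$ and the subsequent operators are $\id$. Therefore neither side changes if we delete the times $t_{j+1},\ldots,t_k$ and replace $\varphi_j$ with $\varphi_j\psi$. Only times $\leq r$ remain, so $R$ may now be replaced with $R'$ on both sides, and the induction hypothesis applies.
\end{proof}

\begin{pro}\label{pro:limit}
For every increasing sequence $(R_n)_n$ of finite sets, $\como_{[R_n]}$ converges weakly to some $M\in\ma(\mu)$. If\/ $\bigcup_nR_n$ contains the set $D$ of Proposition \ref{pro:times}, then $M$ is Markov.
\end{pro}

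\begin{proof}
By Proposition \ref{pro:pyth}, the right side of \eqref{eq:fdd} converges along $(R_n)_n$. The laws of $(X_{t_1},\ldots,X_{t_k})$ under the $\como_{[R_n]}$ are tight, since their one-dimensional marginals are fixed. Their limit points agree on products of bounded continuous functions, hence coincide. So these laws converge. Their limits are consistent, and Kolmogorov's theorem provides a weak limit $M\in\ma(\mu)$, with:
\begin{equation}\label{eq:fddlimit}
\E_M\Bigl[\prod_{i=1}^k\varphi_i(X_{t_i})\Bigr]=\int f_1\,T_{t_1,t_2}f_2\cdots T_{t_{k-1},t_k}f_k\,\dd\la
\end{equation}
for bounded continuous $\varphi_i$. Doubly stochastic operators preserve boundedness, so both sides are continuous in each $\varphi_i$ for the norm of $L^2(\mu_{t_i})$. Hence \eqref{eq:fddlimit} extends, one function at a time, to bounded Borel $\varphi_i$.

Suppose that $\bigcup_nR_n\supset D$, and take $s<t$ and a bounded Borel function $\varphi$. By \eqref{eq:key}, $T_{s,t}(\varphi\circ G_t)=\psi\circ G_s$ for some bounded Borel $\psi$. For all $t_1<\cdots<t_k=s$, two applications of \eqref{eq:fddlimit} then give:
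\[
\E_M\Bigl[\varphi(X_t)\prod_{i=1}^k\varphi_i(X_{t_i})\Bigr]=\E_M\Bigl[\psi(X_s)\prod_{i=1}^k\varphi_i(X_{t_i})\Bigr].
\]
By the monotone class theorem, $\E_M[\varphi(X_t)\,|\,(X_u)_{u\leq s}]=\psi(X_s)$. This is a function of $X_s$, so $M$ is Markov.
\end{proof}

\section{Characterization of the limit; proofs of Theorems \ref{them:a} and \ref{them:b}}\label{sec:characterization}

\subsection{The operator of a coupling}

\begin{notation}
Let $\pi\in\ma(\mu_s,\mu_t)$ have kernel $k$, and set $k\psi(x)=\int\psi(y)k(x,\dd y)$. For $g\in H$ we write $E_tg=\psi\circ G_t$ and put $K_\pi g=(k\psi)\circ G_s$.
\end{notation}

The operator $K_\pi$ is doubly stochastic (it is a contraction by Jensen's inequality). It satisfies $K_\pi=E_sK_\pi E_t$ and, for $\varphi\in L^2(\mu_s)$ and $\psi\in L^2(\mu_t)$:
\begin{equation}\label{eq:bilinear}
\langle\varphi\circ G_s,K_\pi(\psi\circ G_t)\rangle=\int\varphi(x)\psi(y)\,\dd\pi(x,y).
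\end{equation}
The definition also shows that $K_{\pi.\pi'}=K_\pi K_{\pi'}$ and that the operator of $\como^{s,t}$ is $E_sE_t$. Hence, for finite $R\subset[s,t]$, the operator of $\como^{s,t}_{[R]}$ is $E_{R\cup\{s,t\}}$.

\begin{lem}\label{lem:dictionary}
{\bf(a)} The coupling $\pi$ has increasing kernel if and only if $K_\pi\C\subset\C$.

{\bf(b)} If $\pi_n\to\pi$ weakly in $\ma(\mu_s,\mu_t)$, then $\langle f,K_{\pi_n}g\rangle\to\langle f,K_\pi g\rangle$ for all $f,g\in H$.
\end{lem}

\begin{proof}
{\bf(a)} If $\pi$ has increasing kernel and $\psi:\R\to[0,1]$ is decreasing, then $k\psi$ is decreasing on a set of full $\mu_s$-measure. By Lemma \ref{lem:order}(a) all the $K_\pi e_a$ lie in $\C$, so $K_\pi\C\subset\C$.

Conversely, suppose that $K_\pi\C\subset\C$, and apply $K_\pi$ to the functions $\one_{\{G_t\leq y\}}\in\C$. We get a Borel set $A\subset\op]0,1\clo[$ of full measure on which $\alpha\mapsto k(G_s(\alpha),\op]-\infty,y])$ is decreasing for all rational $y$, hence for all $y$. Then $x\mapsto k(x,\cdot)$ is increasing on $G_s(A)$. This set is Borel since $G_s$ is monotone, and it has full $\mu_s$-measure.

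{\bf(b)} We may replace $f$ and $g$ with $E_sf=\varphi\circ G_s$ and $E_tg=\psi\circ G_t$. For bounded continuous $\varphi$ and $\psi$ the claim follows from \eqref{eq:bilinear}. Such functions are dense in $L^2(\mu_s)$ and $L^2(\mu_t)$, and the operators are contractions.
\end{proof}

\subsection{Proof of Theorems \ref{them:a}(a) and \ref{them:b}}

\begin{pro}\label{pro:minimal}
If $M\in\ma(\mu)$ has Property {\rm(iv)} of Theorem \ref{them:a}, it has Properties {\rm(ii)} and {\rm(iii)}.
\end{pro}

\begin{proof}
Fix $s<t$ and let $L$ be the operator of $M^{s,t}$. By (iv) and Lemma \ref{lem:dictionary}(b), $L$ is a limit, in the weak operator topology, of products $E_R$ with $\min R=s$ and $\max R=t$. These preserve $\C$, which is closed and convex, hence weakly closed. So $L\C\subset\C$, and Lemma \ref{lem:dictionary}(a) gives (ii).

Now let $P\in\ma(\mu)$ be Markov with increasing kernels, and let $K_{u,v}$ be the operator of $P^{u,v}$. It preserves $\C$. Moreover $K_{u,v}\preceq E_u$, because for $f,g\in\C$ Lemma \ref{lem:order}(a)--(b) gives:
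\[
\langle f,K_{u,v}g\rangle=\langle E_uf,K_{u,v}g\rangle\leq\langle E_uf,g\rangle=\langle f,E_ug\rangle.
\]
For $R=\{s=r_0<\cdots<r_m=t\}$, the Markov property and Lemma \ref{lem:order}(c) yield:
\[
K_{s,t}=K_{r_0,r_1}\cdots K_{r_{m-1},r_m}E_t\preceq E_{r_0}\cdots E_{r_{m-1}}E_t=E_R.
\]
In the limit, $K_{s,t}\preceq L$. Test this on $\one_{\{G_s\leq x\}}$ and $\one_{\{G_t\leq y\}}$. By \eqref{eq:bilinear} we get $P(X_s\leq x,X_t\leq y)\leq M(X_s\leq x,X_t\leq y)$ for all $x$ and $y$. Dividing by $\mu_s(\op]-\infty,x])$ gives (iii).
\end{proof}

\begin{proof}[Proof of Theorems \ref{them:a}(a) and \ref{them:b}]
Two measures satisfying (i)--(iii) have the same couplings, by (iii) applied in both directions. Being Markov, they are equal. By Proposition \ref{pro:minimal}, a measure satisfying (i) and (iv) satisfies (i)--(iii). This proves both uniqueness statements.

Take any increasing sequence $(R_n)_n$ of finite sets whose union contains $D$. By Proposition \ref{pro:limit}, $\como_{[R_n]}$ tends to a Markov measure $M$. This measure satisfies (iv), with the sets $R_n\cap[s,t]$. So it satisfies (i)--(iv), and by uniqueness it does not depend on the sequence. It is the required measure $\mq$.
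\end{proof}

\subsection{Increasing trajectories; proof of Theorem \ref{them:a}(b)}\label{ss:paths}

Suppose that $\mu$ is increasing for $\leqs$. Then $G_s\leq G_t$ for $s<t$, so the couplings $\como^{s,t}$ are concentrated on the closed set $\{(x,y):x\leq y\}$. So are their products, and the weak limits of these. By (iv), $X_s\leq X_t$ holds $\mq$-almost surely for each pair $s<t$.

The function $h(t)=\int\arctan x\,\dd\mu_t(x)$ is increasing. Let $\Delta\subset\R$ be a countable dense set containing its discontinuity points. The event $\Omega$ that $r\mapsto X_r$ is increasing on $\Delta$ has probability one, and we take it as our probability space. On $\Omega$, set:
\[
Y_t=\sup\{X_r:r\in\Delta,\ r\leq t\}.
\]
This is finite, being at most $X_q$ for any $q\in\Delta$ with $q\geq t$, and every trajectory of $Y$ is increasing. For each $t$ we have $Y_t\leq X_t$ almost surely, whereas:
\[
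\E[\arctan Y_t]\geq\sup\{h(r):r\in\Delta,\ r\leq t\}=h(t)=\E[\arctan X_t].
\]
Hence $Y_t=X_t$ almost surely, and $Y$ has law $\mq$.\qed

\end{document}
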